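\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Un}{\mathcal U_n}
\newcommand{\Sn}{\mathcal S_1(n)}
\newcommand{\Hh}{\mathfrak H}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathbb C}
\newcommand{\blam}{\boldsymbol{\lambda}}

\begin{document}

\title[The projection constant of the trace class]{The projection constant of
the trace class: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant, Galicer, Mansilla, Masty{\l}o and Muro proved that the projection
constant of the trace class on $\CC^n$ equals $n\int_{\Un}|\tr U|\,dU$, and that
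its quotient by $n$ tends to $\sqrt\pi/2$. We give a short and self-contained
proof of both statements. The formula follows by testing a projection on the
translates of a single function. For the limit we construct a Haar unitary
matrix $U$ together with a standard complex Gaussian variable $Z$ such that
$\EE|\tr U-Z|^2\le 2\log(n+1)/n$. No harmonic polynomials, representation
theory, summing norms or central limit theorem are needed.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a finite dimensional subspace of a Banach space $Y$, and write
$\blam(X,Y)$ for the infimum of the norms of all projections from $Y$ onto $X$.
A projection attaining this infimum is called minimal. The projection constant
$\blam(X)$ is the supremum of $\blam(X,Y)$ over all Banach spaces $Y$ containing
$X$ isometrically.

\smallskip
\noindent{\bf The object.}
The trace class $\Sn$ is the space of complex $n\times n$ matrices, normed by the
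sum $\|A\|_1$ of the singular values. Let $\Un$ be the unitary group, $dU$ its
Haar probability measure, and
\[
\Hh=\big\{U\mapsto \tr(AU)\,:\, A\in\Sn\big\}\subset C(\Un)\,.
\]
This space is an isometric copy of $\Sn$. We denote by $\mathbf P$ the restriction
to $C(\Un)$ of the orthogonal projection from $L_2(\Un)$ onto $\Hh$.

\smallskip
\noindent{\bf Aim.}
We reprove the result that Defant, Galicer, Mansilla, Masty{\l}o and Muro single
out in the abstract of their memoir \cite{memoir}. It is proved there in
Chapter~4, and it was published as the main theorem of \cite{trace}.

\begin{maintheorem}
For every $n\in\mathbb N$ the projection $\mathbf P\colon C(\Un)\to\Hh$ is minimal,
and
\[
\blam\big(\Sn\big)=\|\mathbf P\|=n\int_{\Un}|\tr U|\,dU\,.
\]
Moreover,
\[
\lim_{n\to\infty}\frac{\blam\big(\Sn\big)}{n}=\frac{\sqrt\pi}{2}\,.
\]
\end{maintheorem}

\smallskip
\noindent{\bf Some history.}
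Gordon and Lewis \cite{GL} found the order $n$ of $\blam(\Sn)$. The proof of the
formula in \cite{memoir,trace} develops harmonic polynomials and reproducing
kernels on $\Un$. These show that $\mathbf P$ is the only equivariant projection,
so that Rudin's averaging theorem \cite{Rudin} applies. The limit is then deduced
from uniform integrability and the central limit theorem for $\tr U$, which is
quoted from \cite{DS,Johansson}. A second proof of the formula, through
Peter--Weyl theory, appears in \cite{PW}.

The simplest proof known to us is the recent one of Defant and Masty{\l}o
\cite{DM1}. They compute the $1$-summing norm $\pi_1$ of the identity of $\Sn$
by Pietsch domination and convexity, check that $\Sn$ has enough symmetries, and
apply the Garling--Gordon identity $\blam(X)\pi_1(X)=\dim X$ from \cite{GG}. For
the limit they use Meckes' normal approximation theorem \cite{Meckes}, which is
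proved by Stein's method, or alternatively a Schur--Weyl computation of moments.

The proof below uses none of these tools. For the formula we bound the norm of an
arbitrary projection by one explicit integral. The principle behind this step is
classical: it is a concrete case of trace duality, as in Chalmers and Metcalf
\cite{CM}, and Defant and Masty{\l}o use related ``trace certificates'' for spaces
of polynomials in \cite{DM2}.

The main simplification concerns the limit. We replace the central limit theorem
for $\tr U$ by the computation of one covariance. As in \cite{Jiang,MT,GPV}, we
obtain $U$ from a Gaussian matrix by the Gram--Schmidt process. Those papers
compare the entries of $\sqrt n\,U$ with the corresponding Gaussian entries, and
this comparison fails for the trace (Remark~\ref{naive}). We instead compare the
$j$th diagonal entry with a coordinate of the $j$th Gaussian column taken
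\emph{in a direction determined by the preceding columns}. We have not met this
choice in the literature. We also use the sign symmetry of the columns, which
D'Aristotile, Diaconis and Newman \cite{DDN} exploited in their proof of the
central limit theorem for traces.

\smallskip
\noindent{\bf Outlook.}
Section~\ref{prelim} collects the textbook facts we need. The first half of the
theorem is proved in Section~\ref{formula} and the second half in
Section~\ref{limit}. Section~\ref{misc} contains remarks that are not needed for
the proof.

\section{General preliminaries}\label{prelim}

\subsection{Projection constants}
We quote one fact from Banach space theory \cite[Theorem III.B.5]{Woj}: if $K$ is
a compact Hausdorff space and $X$ is a finite dimensional subspace of $C(K)$, then
$\blam(X)=\blam(X,C(K))$.

Let $A=W_1\operatorname{diag}(s_1,\dots,s_n)W_2$ be a singular value decomposition.
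For $U\in\Un$ we have $|\tr(AU)|=|\sum_j s_j(W_2UW_1)_{jj}|\le\|A\|_1$, with
equality at $U=W_2^*W_1^*$. So $\Hh$ is indeed isometric to $\Sn$, and
\begin{equation}\label{reduction}
\blam\big(\Sn\big)=\blam\big(\Hh,C(\Un)\big)\,.
\end{equation}

\subsection{Haar measure}
The measure $dU$ is the only left invariant Borel probability measure on $\Un$.
It is also invariant under right translations and under $U\mapsto U^*$. The
coordinate functions $\xi_{ij}(U)=u_{ij}$ span $\Hh$, and
\begin{equation}\label{orth}
\text{$\big(\sqrt n\,\xi_{ij}\big)_{i,j=1}^n$ is orthonormal in $L_2(\Un)$.}
\end{equation}
Indeed, changing the sign of one row or one column shows that distinct entries
are orthogonal. Permuting rows and columns shows that all entries have the same
norm, and $\sum_{i,j}|u_{ij}|^2=n$.

\subsection{Gaussian vectors}
Inner products are linear in the first variable. A complex random variable
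$\gamma$ is standard Gaussian if it has density $\pi^{-1}e^{-|z|^2}$. Then
\[
\EE|\gamma|=\frac{\sqrt\pi}{2}\,,\qquad \EE|\gamma|^2=1\,,\qquad \EE|\gamma|^4=2\,.
\]
A random vector $g$ in a $k$-dimensional complex Hilbert space is standard Gaussian
if its coordinates in one, and hence in every, orthonormal basis are independent
standard Gaussian variables. Its orthogonal projection onto a subspace is then
standard Gaussian in that subspace.

Put $m_k=\EE\|g\|$. We have $\EE\|g\|^2=k$ and $\EE\|g\|^4=k(k+1)$. H\"older's
inequality gives $(\EE\|g\|^2)^3\le(\EE\|g\|)^2\,\EE\|g\|^4$. Together with the
Cauchy--Schwarz inequality this yields
\begin{equation}\label{mk}
\frac{k^2}{k+1}\,\le\, m_k^2\,\le\, k\,.
\end{equation}

\section{Integral formula}\label{formula}

In view of \eqref{reduction}, the following result is the first half of the theorem.

\begin{theorem}\label{thmformula}
Every projection $\mathbf Q$ from $C(\Un)$ onto $\Hh$ satisfies
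\[
\|\mathbf P\|\,\le\, n\int_{\Un}|\tr U|\,dU\,\le\,\|\mathbf Q\|\,.
\]
\end{theorem}

\begin{proof}
By \eqref{orth} we have $\mathbf Pf(V)=n\int_{\Un} f(U)\tr(U^*V)\,dU$. Since
$U\mapsto U^*V$ preserves Haar measure, the first inequality follows.

For the second, fix $\varepsilon>0$ and define
\[
h(W)=\frac{\overline{\tr W}}{|\tr W|+\varepsilon}\,,\qquad h_V(U)=h(U^*V)\,,
\qquad U,V,W\in\Un\,.
\]
Then $\|h_V\|_\infty\le1$, and $V\mapsto h_V$ is a continuous map from $\Un$ into
$C(\Un)$. As $h$ is invariant under conjugation, the matrix $\int h(W)W\,dW$
commutes with all unitary matrices. Hence it is a multiple $cI$ of the identity,
and taking traces gives
\begin{equation}\label{c}
nc=\int_{\Un}\frac{|\tr W|^2}{|\tr W|+\varepsilon}\,dW\,\ge\,
\int_{\Un}|\tr W|\,dW-\varepsilon\,.
\end{equation}
The substitution $V=UW$ shows that $\int h_V(U)\,V\,dV=cU$ for every $U\in\Un$.
Entry by entry, this is the identity
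\[
\int_{\Un} v_{ij}\,h_V\,dV=c\,\xi_{ij}\qquad\text{in $C(\Un)$.}
\]
Write $\mathbf Qh_V=\sum_{k,\ell}a_{k\ell}(V)\,\xi_{k\ell}$. We apply $\mathbf Q$,
which fixes $\xi_{ij}$, to the last identity and compare the coefficients of
$\xi_{ij}$. This gives $\int v_{ij}\,a_{ij}(V)\,dV=c$. Summing over $i$ and $j$,
\[
n^2c=\int_{\Un}\sum_{i,j}a_{ij}(V)\,v_{ij}\,dV=\int_{\Un}(\mathbf Qh_V)(V)\,dV
\,\le\,\|\mathbf Q\|\,.
\]
Now use \eqref{c} and let $\varepsilon\to0$.
\end{proof}

\section{Limit formula}\label{limit}

We prove the second half of the theorem with an explicit error term.

\begin{theorem}\label{thmlimit}
For every $n\in\mathbb N$,
\[
\bigg|\frac{\blam\big(\Sn\big)}{n}-\frac{\sqrt\pi}{2}\bigg|\,\le\,
\sqrt{\frac{2\log(n+1)}{n}}\,.
\]
\end{theorem}

The proof rests on the following coupling.

\begin{proposition}\label{coupling}
There are, on one probability space, a Haar distributed matrix $U\in\Un$ and a
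standard complex Gaussian variable $Z$ such that
\[
\EE|\tr U-Z|^2\,\le\,\frac{2\log(n+1)}{n}\,.
\]
\end{proposition}

\begin{proof}
\emph{Construction.}
Let $g_1,\dots,g_n$ be independent standard Gaussian vectors in $\CC^n$, and let
$e_1,\dots,e_n$ be the canonical basis. Denote by $\Pi_j$ the orthogonal projection
onto $\{g_1,\dots,g_{j-1}\}^\perp$, with $\Pi_1=I$. Almost surely $\Pi_j$ has rank
$n-j+1$ and annihilates neither $g_j$ nor $e_j$. Put
\[
u_j=\frac{\Pi_jg_j}{\|\Pi_jg_j\|}\,,\qquad
\theta_j=\frac{\Pi_je_j}{\|\Pi_je_j\|}\,,\qquad
\gamma_j=\langle g_j,\theta_j\rangle\,.
\]
Let $U$ be the unitary matrix with columns $u_1,\dots,u_n$. For fixed $W\in\Un$,
replacing every $g_i$ by $Wg_i$ leaves the joint law of the $g_i$ unchanged. It turns
$U$ into $WU$ and $\Pi_j$ into $W\Pi_jW^*$. Thus $U$ is Haar distributed, and the
law of $\Pi_j$ is invariant under conjugation.

The unit vector $\theta_j$ depends only on $g_1,\dots,g_{j-1}$. So, conditionally on
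these vectors, $\gamma_j$ is standard Gaussian. Since $\gamma_1,\dots,\gamma_{j-1}$
are functions of the same vectors, $\gamma_1,\dots,\gamma_n$ are independent standard
Gaussian variables. Therefore
\[
Z=\frac{\gamma_1+\dots+\gamma_n}{\sqrt n}
\]
is standard Gaussian.

\smallskip
\emph{One diagonal entry.}
Fix $j$ and put $k=n-j+1$. By the definitions,
\begin{equation}\label{ujj}
u_{jj}=\langle u_j,e_j\rangle=\frac{\langle g_j,\Pi_je_j\rangle}{\|\Pi_jg_j\|}
=\|\Pi_je_j\|\,\frac{\gamma_j}{\|\Pi_jg_j\|}\,.
\end{equation}
Conditionally on $g_1,\dots,g_{j-1}$, the vector $\Pi_jg_j$ is standard Gaussian in
the $k$-dimensional range of $\Pi_j$. The variable
$\gamma_j=\langle\Pi_jg_j,\theta_j\rangle$ is one of its $k$ coordinates in an
orthonormal basis containing $\theta_j$. These coordinates are exchangeable, so
\[
\EE\bigg(\frac{|\gamma_j|^2}{\|\Pi_jg_j\|}\,\bigg|\,g_1,\dots,g_{j-1}\bigg)
=\frac1k\,\EE\bigg(\frac{\|\Pi_jg_j\|^2}{\|\Pi_jg_j\|}\,\bigg|\,g_1,\dots,g_{j-1}\bigg)
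=\frac{m_k}{k}\,.
\]
Next, invariance under conjugation gives $\EE\|\Pi_jx\|=\|x\|\,\EE\|\Pi_je_j\|$ for
every $x\in\CC^n$. As $g_j$ is independent of $\Pi_j$, it follows that
$m_k=\EE\|\Pi_jg_j\|=m_n\,\EE\|\Pi_je_j\|$. With \eqref{ujj} and \eqref{mk} we obtain
\[
\sqrt n\;\EE\big(u_{jj}\overline{\gamma_j}\big)
=\sqrt n\;\frac{m_k}{m_n}\cdot\frac{m_k}{k}\,\ge\,\frac{k}{k+1}\,.
\]
Both $\sqrt n\,u_{jj}$ and $\gamma_j$ have second moment $1$, the former by
\eqref{orth}. Hence $d_j=\sqrt n\,u_{jj}-\gamma_j$ satisfies
\begin{equation}\label{dj}
\EE|d_j|^2\,\le\,2-\frac{2k}{k+1}=\frac{2}{n-j+2}\,.
\end{equation}

\smallskip
\emph{Summation.}
The variable $d_j$ depends only on $g_1,\dots,g_j$, and it changes sign when $g_j$
is replaced by $-g_j$. So $\EE(d_j\overline{d_i})=0$ for $i<j$. Since
$\tr U-Z=n^{-1/2}\sum_jd_j$, we conclude that
\[
\EE|\tr U-Z|^2=\frac1n\sum_{j=1}^n\EE|d_j|^2\,\le\,\frac2n\sum_{k=1}^n\frac1{k+1}
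\,\le\,\frac{2\log(n+1)}{n}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlimit}]
Take $U$ and $Z$ from Proposition~\ref{coupling}. By Theorem~\ref{thmformula} and
\eqref{reduction} we have $\blam(\Sn)/n=\EE|\tr U|$, while $\EE|Z|=\sqrt\pi/2$.
Finally,
\[
\big|\,\EE|\tr U|-\EE|Z|\,\big|\,\le\,\EE|\tr U-Z|\,\le\,
\big(\EE|\tr U-Z|^2\big)^{1/2}\,.\qedhere
\]
\end{proof}

\section{Miscellanea}\label{misc}

\begin{remark}\label{naive}
The choice of the directions $\theta_j$ matters. With $e_j$ in place of $\theta_j$
one would compare $\tr U$ with $Z'=n^{-1/2}\sum_j\langle g_j,e_j\rangle$. Since
$\EE\langle u_j,g_j\rangle=m_{n-j+1}$ and all $n$ coordinates contribute equally
to this expectation, sign symmetry and \eqref{mk} give
\[
\EE\big(\tr U\cdot\overline{Z'}\,\big)=n^{-3/2}\sum_{k=1}^nm_k\longrightarrow\frac23\,.
\]
So $\tr U-Z'$ does not tend to $0$ in $L_2$.
\end{remark}

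\begin{remark}
The limit in \cite{memoir,trace} is stated without an error term. The one in
Theorem~\ref{thmlimit} is not optimal: \cite{DM1} obtains $O(n^{-1/2})$, and does
so uniformly for a large family of matrix norms. Our gain is in the proof.
\end{remark}

\begin{remark}
The argument also works over the reals, with the orthogonal group $\mathcal O_n$ in
place of $\Un$. A real matrix commuting with $\mathcal O_n$ is still scalar, and
Section~\ref{formula} is unchanged. For real Gaussian vectors
$\EE\|g\|^4=k(k+2)$, so the bound in \eqref{dj} becomes $4/(n-j+3)$. Thus the real
trace class has projection constant $n\int_{\mathcal O_n}|\tr U|\,dU$, and its
quotient by $n$ is within $2\sqrt{\log(n+1)/n}$ of $\sqrt{2/\pi}$. This formula and
this limit were obtained in \cite{DM1}.
\end{remark}

\begin{remark}
The test in Section~\ref{formula} also gives the integral formula for abelian groups
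from \cite[Section 2.3]{memoir}, which the memoir applies to Dirichlet polynomials
and to the Boolean cube. Let $E$ be a finite set of characters of a compact abelian
group $G$. Put $D=\sum_{\chi\in E}\chi$, $h=\overline D/(|D|+\varepsilon)$ and
$h_v(u)=h(u^{-1}v)$. Then $\int\chi(v)h_v\,dv=\big(\int\chi h\big)\chi$ for
$\chi\in E$. If $\mathbf Q$ projects $C(G)$ onto $\operatorname{span}E$, comparing
coefficients as before yields
\[
\|\mathbf Q\|\,\ge\,\int_G(\mathbf Qh_v)(v)\,dv=\int_G Dh\,\ge\,\int_G|D|-\varepsilon\,.
\]
Convolution with $D$ is such a projection, of norm at most $\int_G|D|$. Hence
$\blam(\operatorname{span}E)=\int_G|D|$.
\end{remark}

\end{document}
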